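\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=,citecolor=]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\Asc}{\mathsf{Asc}}
\newcommand{\NSn}{{\mathcal{N}_{S_n}}}
\newcommand{\kk}{{\mathbf{k}}}
\newcommand{\bZ}{{\mathbb{Z}}}

\title{NilCoxeter cohomology from the Coxeter complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Benson's theorem on the cohomology ring of the
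nilCoxeter algebra of the symmetric group $S_n$. The generators are the
extension classes of the Coxeter complexes of the irreducible standard
parabolic subgroups. These complexes yield a basis and the commutation
relations, and the remaining relations are forced by a grading by positive
braids. A single induction on skew polynomial rings then shows that the ring
is semiprime and Noetherian, and gives the sharp bound $2^{n-2}$ for its PI
degree. The presentation is obtained over every commutative ring of
coefficients, and the proof extends to all finite Coxeter types.
\end{abstract}

\maketitle

\section{Introduction}

The nilCoxeter algebra $\NSn$ is the ring generated by $Y_1,\dots,Y_{n-1}$,
subject to the braid relations and $Y_i^2=0$. It goes back to the work of
Bernstein, Gelfand and Gelfand~\cite{BGG} (1973) on Schubert cells, and was
applied to Schubert polynomials by Fomin and Stanley~\cite{FS} (1994). Benson
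and Lim~\cite{BL} (2024) showed that the dimensions of its cohomology groups do
not depend on the field of coefficients, and Benson~\cite{Benson} (2024)
determined the cohomology ring. Our purpose is to give a simpler proof of his
main theorem, which we now state.

\begin{theorem}[{\cite[Theorem~1.1]{Benson}}]\label{th:main}
Let $n\ge 2$. The ring $Z=\Ext^*_\NSn(\bZ,\bZ)$ has a presentation with
generators $z_{i,j}$ $(1\le i,j\le n)$ of degree $|j-i|$, and relations
\begin{enumerate}
\item $z_{i,i}=1$ and $z_{j,i}=(-1)^{j-i}z_{i,j}$;
\item $z_{i,j}z_{i',j'}=(-1)^{(j-i)(j'-i')}z_{i+j-i',i+j-j'}z_{i,j}$ when
$[i',j']\subseteq[i,j]$;
\item $z_{i,j}z_{i',j'}=(-1)^{(j-i)(j'-i')}z_{i',j'}z_{i,j}$ when
$[i,j]\cap[i',j']=\varnothing$;
\item $z_{i,j}z_{i',j'}=0$ when $[i,j]$ and $[i',j']$ meet and are not nested.
\end{enumerate}
It is free over $\bZ$, and its Poincar\'e series is $1/(1-t)^{n-1}$. It is
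semiprime, Noetherian, affine and PI, with PI degree $2^{n-2}$ and
Gelfand--Kirillov dimension $n-1$. For $n\ge 3$ its generators do not commute,
even up to sign.

If $\kk$ is a field then $\Ext^*_{\kk\NSn}(\kk,\kk)\cong\kk\otimes_\bZ Z$, and
this algebra has the same PI degree and Gelfand--Kirillov dimension as $Z$.
\end{theorem}

This is the combination of Corollary~\ref{co:basis} with
Theorems~\ref{th:Ext} and~\ref{th:PI}. The proof in~\cite{Benson}, which is the
only one we know of, uses canonical forms in $\NSn$ and in $Z$ to write down a
minimal resolution as an $(n-1)$-fold complex, together with a contracting
homotopy and a chain map for each generator. We need none of these, and in
return we do not obtain an explicit minimal resolution. We work instead with
the Coxeter complex, a finite complex which is a direct sum of complexes of
simplices. Multiplication by its extension class is injective, and the image
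consists of the classes that vanish on all proper parabolic subalgebras. This
gives a basis. Relations (2) and (3) hold because the complex lifts to a
complex of bimodules. Relation (4) comes down to finding two strands that do
not cross in a certain positive braid.

Several of the ingredients have been used elsewhere. Coxeter complexes for
Hecke algebras appear in Deodhar~\cite{Deodhar} (1987) and Mathas~\cite{Mathas}
(1994). The bimodule version is due to Linckelmann and Schroll~\cite{LS}
(2005), and Lemma~\ref{le:X} is the nilCoxeter analogue of their theorem. The
way we use it follows the familiar proof that Hochschild cohomology acts graded
centrally on $\Ext$, see~\cite{SS}. Splitting the bar complex over the elements
of a monoid is a standard device for semigroup rings~\cite{LaS}. The chains of
subsets indexing our basis also index the resolution of De Concini and
Salvetti~\cite{DS} for a Coxeter group, and up to signs the basis is that
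of~\cite[Section~4]{Benson}. In computing the PI degree, we take
from~\cite[Section~8]{Benson} the ideas of detecting a subring on parabolic
subalgebras and of doubling representations. No result of these papers is
assumed. The last section, which is not needed for Theorem~\ref{th:main},
proves the extension to other finite Coxeter types outlined in~\cite{Benson}.
\bigskip

\noindent
{\bf Convention.} We work over a non-zero commutative ring $R$, with left
modules and cohomological degrees. A chain map $f$ of degree $q$ satisfies
$df=(-1)^qfd$, and tensor products follow the Koszul sign rule. The product
$xy$ in $\Ext$ is the composite $x\circ y$ in the derived category.

\section{The nilCoxeter algebra}

Let $W=S_n$, with Coxeter generators $S=\{s_1<\dots<s_{n-1}\}$ and length
function $\ell$. The algebra $N=R\otimes_\bZ\NSn$ has a basis $Y_w$ $(w\in W)$,
where $Y_uY_v$ is $Y_{uv}$ if $\ell(uv)=\ell(u)+\ell(v)$, and is zero if not.
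The $Y_s$ $(s\in S)$ act as zero on $R$. For $J\subseteq S$, let $W_J$ be the
subgroup generated by $J$, with longest element $w_J$, and let $N_J$ be the
span of the $Y_w$ with $w\in W_J$. This is a subalgebra of $N$, and killing the
$Y_s$ with $s\notin J$ gives a retraction $N\to N_J$. We set
\[ E_J=\Ext^*_{N_J}(R,R),\qquad E=E_S. \]

We use two standard facts about Coxeter groups \cite[\S\S1.8, 1.10]{Humphreys}.
First, $w_J$ has square one and normalises $J$, and if $u,v\in W_J$ satisfy
$uv=w_J$ then $\ell(u)+\ell(v)=\ell(w_J)$. Second, let
$\Asc(w)=\{s\in S\mid \ell(ws)>\ell(w)\}$. For $K\subseteq J$, every element of
$W_J$ is uniquely of the form $wv$ with $K\subseteq\Asc(w)$ and $v\in W_K$, and
the lengths add. So $N_J$ is a free right $N_K$-module on the $Y_w$ with
$w\in W_J$ and $K\subseteq\Asc(w)$.

Let $B$ be the positive braid monoid, with generators $\sigma_s$ $(s\in S)$
subject only to the braid relations. Any reduced word for $w\in W$ defines the
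same element $\sigma_w\in B$, and we write $\Delta_J=\sigma_{w_J}$. Giving $Y_w$
the \emph{weight} $\sigma_w$ makes $N$ into a $B$-graded algebra. The
\emph{support} of $b\in B$ is the set of $s$ such that $\sigma_s$ occurs in
one, and hence every, word for $b$.

\begin{lemma}\label{le:support}
The ring $E$ is $B$-graded. Let $E(L)$ be the sum of its weight spaces for the
weights with support $L$. Then inflation identifies $E_J$ with the subring
$\bigoplus_{L\subseteq J}E(L)$ of $E$, and for $K\subseteq J$ the restriction
map $E_J\to E_K$ is the projection.
\end{lemma}
\begin{proof}
The normalised bar resolution of $R$ is free over $N$ on the symbols
$[w_1|\cdots|w_q]$ with $w_i\ne 1$. We give such a symbol, and the dual
cochain, the weight $\sigma_{w_1}\cdots\sigma_{w_q}$. The differential preserves
weights, and the product of cochains is concatenation up to sign. The weight
has support in $J$ exactly when all the $w_i$ lie in $W_J$. So the assertions
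already hold for cochains.
\end{proof}

\section{The ring $Z$}

An \emph{interval} is a non-empty subset of $S$ which is connected in the
Coxeter diagram, and the \emph{components} of a subset are its maximal
intervals. Two intervals are \emph{separated} if their union is not an
interval. They \emph{overlap} if they are neither nested nor separated.

\begin{definition}\label{def:Z}
For $J\subseteq S$, let $Z_J$ be the $R$-algebra with a generator $z_I$ of
degree $|I|$ for each interval $I\subseteq J$, and the following relations.
\begin{enumerate}
\item[(a)] $z_Iz_K=(-1)^{|I||K|+|K|}z_{K'}z_I$ if $K\subseteq I$, where
$K'=w_IKw_I$ is the mirror image of $K$ in $I$.
\item[(b)] $z_Iz_K=(-1)^{|I||K|}z_Kz_I$ if $I$ and $K$ are separated.
\item[(c)] $z_Iz_K=0$ if $I$ and $K$ overlap.
\end{enumerate}
For any $L\subseteq J$, let $z_L$ be the product of the $z_I$ over the
components $I$ of $L$, in a fixed order.
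\end{definition}

For $J=S$ this is the presentation in Theorem~\ref{th:main}. Indeed, put
$z_{i,j}=z_{\{s_i,\dots,s_{j-1}\}}$ for $i<j$, and use (1) to eliminate the
other generators. Then (2), (3) and (4) become (a), (b) and~(c).

\begin{lemma}\label{le:span}
The algebra $Z_J$ is spanned by the products $z_{L_1}\cdots z_{L_k}$ with
$k\ge 0$ and $\varnothing\ne L_1\subseteq\dots\subseteq L_k\subseteq J$.
\end{lemma}
\begin{proof}
Consider $z_Lz_K$, for a subset $L$ and an interval $K$. If a component of $L$
overlaps $K$, this product is zero. If a component contains $K$, it is
$\pm z_{K'}z_L$ with $K'\subseteq L$. Otherwise every component is contained in
$K$ or separated from $K$, and the product is $\pm z_{L\cap K}z_{L\cup K}$.

By induction on $m$, it follows that a word $z_{K_1}\cdots z_{K_m}$ in the
generators, with $K_1\cup\dots\cup K_m=L$, is either zero or $\pm yz_L$, where
$y$ is a word in the generators indexed by intervals in $L$. Now apply
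induction on degree to $y$.
\end{proof}

\section{The Coxeter complex}\label{se:Coxeter}

Fix an interval $I$, and write $r=|I|$ and $A=N_I$. In the exterior algebra on
symbols $e_s$ $(s\in I)$, let $e_K$ be the product of the $e_s$ with $s\in K$,
in increasing order. We define a complex $X$ of $A$-bimodules by
\[ X^p=\bigoplus_{K\subseteq I,\ |K|=p}(A\otimes_{N_K}A)\,e_K,\qquad
d\bigl((a\otimes b)e_K\bigr)=\sum_{s\in I\setminus K}(a\otimes b)\,e_s\wedge e_K. \]
The \emph{Coxeter complex} is $C=C_I=X\otimes_AR$. Its terms are sums of the
modules $A\otimes_{N_K}R$, beginning with $C^0=A$ and ending with $C^r=Re_I$.

\begin{lemma}\label{le:C}
With $\kappa(1)=Y_{w_I}$, there is an exact sequence of $A$-modules
\begin{equation}\label{eq:C}
0\to R\xrightarrow{\ \kappa\ }C^0\to C^1\to\dots\to C^r\to 0.
\end{equation}
\end{lemma}
\begin{proof}
The elements $Y_we_K$ with $w\in W_I$ and $K\subseteq I\cap\Asc(w)$ form an
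$R$-basis of $C$, and $Y_we_K=0$ if $K\not\subseteq\Asc(w)$. For fixed $w$ they
span a copy of the exterior algebra on $I\cap\Asc(w)$, on which $d$ is
multiplication by the sum of the generators. This is exact unless
$I\cap\Asc(w)$ is empty, that is, unless $w=w_I$.
\end{proof}

\begin{definition}
Let $\iota\colon R\to C$ be the chain map of degree $r$ with $\iota(1)=e_I$. As
$\kappa\colon R\to C$ is a quasi-isomorphism, we may define
$\zeta_I=\kappa^{-1}\iota\in E^r_I\subseteq E^r$. For a subset $L$ of $S$, we
define $\zeta_L$ as a product over components, in the same way as $z_L$.
\end{definition}

Up to sign, $\zeta_I$ is the class of the extension~\eqref{eq:C}. Give $Y_we_K$
the weight $\sigma_w$, and give the left hand term $R$ the weight $\Delta_I$.
Then~\eqref{eq:C} is an exact sequence of $B$-graded modules, with $C^r$ in
weight $1$. So a comparison map from the bar resolution of $C^r$ can be chosen
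to preserve weights, and therefore \emph{$\zeta_I$ has weight $\Delta_I$}.

Next we lift~\eqref{eq:C} to bimodules. For $s\in I$ put $s'=w_Isw_I$, let
$\theta$ be the automorphism of $A$ given by $\theta(Y_s)=-Y_{s'}$, and set
\[ \xi=\sum_{u,v\in W_I,\ uv=w_I}(-1)^{\ell(v)}\,Y_u\otimes Y_v\in X^0. \]

\begin{lemma}\label{le:X}
We have $a\xi=\xi\theta(a)$ for all $a\in A$, and $d\xi=0$. The right module
$\xi A$ is free on $\xi$, and the inclusion $\xi A\to X$ is a quasi-isomorphism
of complexes of bimodules, which becomes $\kappa$ on applying $-\otimes_AR$.
\end{lemma}
\begin{proof}
Both $Y_s\xi$ and $-\xi Y_{s'}$ are equal to the sum of
$(-1)^{\ell(v)}Y_u\otimes Y_v$ over the pairs with $uv=sw_I=w_Is'$ and
$\ell(u)+\ell(v)=\ell(w_I)+1$. This proves the first formula. In
$A\otimes_{N_{\{s\}}}A$, the terms of $\xi$ indexed by $(u,v)$ and $(us,sv)$
cancel, and so $d\xi=0$. The term $Y_{w_I}\otimes 1$ shows that $\xi A$ is free
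on $\xi$, and it is the only term that survives in $C^0$.

Thus $0\to\xi A\to X^0\to\dots\to X^r\to 0$ is a complex of free right
$A$-modules, whose tensor product with $R$ is the exact sequence~\eqref{eq:C}.
Length gives a finite filtration of the left module $A$ whose factors are
direct sums of copies of $R$. So the tensor product with $A$ is exact as well.
\end{proof}

\section{The cohomology ring}

In the next two propositions, $I$ is a component of a subset $J$ of $S$, and we
keep the notation of Section~\ref{se:Coxeter}. Put $M=J\setminus I$, so that
$N_J=A\otimes_RN_M$. We regard $C$ as a complex of $N_J$-modules by inflation.

\begin{proposition}\label{pr:exact}
Right multiplication by $\zeta_I$ and restriction give an exact sequence
\[ 0\to E_J\xrightarrow{\ \cdot\,\zeta_I\ }E_J\to
\prod_{s\in I}E_{J\setminus\{s\}}. \]
\end{proposition}
\begin{proof}
By Lemma~\ref{le:support}, the kernel of the last map is
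$F=\bigoplus_{I\subseteq L\subseteq J}E(L)$. The finite filtration of $C$ by
the subcomplexes $C^{\ge p}$ gives a spectral sequence with first page
\[ \Ext^q_{N_J}(C^p,R)\Rightarrow\Ext^{q-p}_{N_J}(C,R). \]
Since $A\otimes_{N_K}R=N_J\otimes_{N_{K\cup M}}R$, Shapiro's lemma identifies
this page with $\bigoplus_{K\subseteq I}E_{K\cup M}$, and its differential with
the alternating sum of the restriction maps.

Now decompose by support. For $L\subseteq J$, the summand $E(L)$ occurs once
for each $K$ with $L\cap I\subseteq K\subseteq I$. These copies form the
augmented chain complex of the simplex with vertex set $I\setminus L$, with
coefficients in $E(L)$, which is exact unless $I\subseteq L$. So the second
page consists of $F$, in the column $p=r$. The edge map
$\iota^*\colon\Ext^*_{N_J}(C,R)\to E_J$ is therefore injective with image $F$.
Finally, $x\mapsto x\kappa^{-1}$ is a bijection from $E_J$ to
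$\Ext^*_{N_J}(C,R)$, and $\iota^*(x\kappa^{-1})=x\zeta_I$.
\end{proof}

Extend $\theta$ to $N_J$ by the identity on $N_M$. Twisting modules by $\theta$
is an exact functor $\theta^*$ which fixes $R$, and so it acts on $E_J$. Let
$\phi$ be the automorphism of $E_J$ given on $E^q_J$ by
$\phi(x)=(-1)^{qr}\theta^*(x)$. Note that $\phi^2=1$.

\begin{proposition}\label{pr:commute}
We have $\zeta_Ix=\phi(x)\zeta_I$ for all $x\in E_J$. For an interval $K$, we
have $\theta^*(\zeta_K)=\zeta_K$ if $K\subseteq M$, and
$\theta^*(\zeta_K)=(-1)^{|K|}\zeta_{K'}$ if $K\subseteq I$.
\end{proposition}
\begin{proof}
Let $P\to R$ be a free resolution over $N_J$, and represent $x$ by a chain map
$f\colon P\to P$ of degree $q$. Then $X\otimes_AP$ is a complex of
$N_J$-modules, with $A$ acting on $X$ and $N_M$ on $P$. We have chain maps
\[ P\xrightarrow{\ \iota_P\ }X\otimes_AP\xleftarrow{\ \kappa_P\ }\theta^*P,
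\qquad \iota_P(y)=e_I\otimes y,\quad \kappa_P(y)=\xi\otimes y, \]
of degrees $r$ and $0$, which lift $\iota$ and $\kappa$. By Lemma~\ref{le:X},
$\kappa_P$ is an $N_J$-linear quasi-isomorphism, so $\kappa_P^{-1}\iota_P$
represents $\zeta_I$. The sign rule gives
\[ \iota_Pf=(-1)^{qr}(1\otimes f)\iota_P,\qquad
(1\otimes f)\kappa_P=\kappa_P\,\theta^*(f), \]
and hence $\zeta_Ix=(-1)^{qr}\theta^*(x)\zeta_I$.

If $K\subseteq M$ then twisting by $\theta$ does not change $C_K$. If
$K\subseteq I$, then $\theta$ and $e_s\mapsto e_{s'}$ define an isomorphism of
complexes $C_{K'}\to\theta^*C_K$. We compute its effect on the two ends
of~\eqref{eq:C}, writing $k=|K|$. It sends $Y_{w_{K'}}$ to
$(-1)^{k(k+1)/2}Y_{w_K}$, since $\ell(w_K)=k(k+1)/2$. It sends $e_{K'}$ to
$(-1)^{k(k-1)/2}e_K$, since $s\mapsto s'$ reverses order. The product of these
signs is $(-1)^k$.
\end{proof}

\begin{corollary}\label{co:basis}
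For every $J\subseteq S$, right multiplication by $\zeta_J$ is a bijection
$E_J\to E(J)$. The products $\zeta_{L_1}\cdots\zeta_{L_k}$ with $k\ge 0$ and
$\varnothing\ne L_1\subseteq\dots\subseteq L_k\subseteq J$ form an $R$-basis of
$E_J$, and the Poincar\'e series of $E_J$ is $1/(1-t)^{|J|}$.
\end{corollary}
\begin{proof}
Write $F_U=\bigoplus_{U\subseteq L\subseteq J}E(L)$. For a component $I$ of
$J$, Proposition~\ref{pr:exact} says that right multiplication by $\zeta_I$ is
a bijection $F_\varnothing\to F_I$. It sends $E(L)$ into $E(L\cup I)$, so it
restricts to a bijection $F_U\to F_{U\cup I}$ whenever $U\cap I=\varnothing$.
Taking the components in turn proves the first statement.

Hence $E_J=R\oplus\bigoplus_{\varnothing\ne L\subseteq J}E_L\zeta_L$, with
$E_L\zeta_L$ free over $E_L$ on $\zeta_L$, and the basis follows by induction
on degree. A chain of subsets is determined by the number of its members
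containing each $s\in J$. These numbers are arbitrary non-negative integers,
and their sum is the degree. This gives the Poincar\'e series.
\end{proof}

\begin{proposition}\label{pr:zero}
If the intervals $I$ and $K$ overlap then $\zeta_I\zeta_K=0$.
\end{proposition}
\begin{proof}
Let $L=I\cup K=\{s_i,\dots,s_{j-1}\}$. The product lies in $E(L)=E_L\zeta_L$.
If it is not zero, then comparing weights gives $\Delta_I\Delta_K=b\Delta_L$
for some positive braid $b$ on the strands $i,\dots,j$. The braid relations do
not change which pairs of strands cross, and in $b\Delta_L$ every two of these
strands cross. But in $\Delta_I\Delta_K$, consider the two strands that occupy
positions $i$ and $j$ between the factors. Neither $I$ nor $K$ contains both
$s_i$ and $s_{j-1}$, so each factor leaves one of the two strands untouched.
They therefore do not cross, a contradiction.
\end{proof}

\begin{theorem}\label{th:Ext}
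For every $J\subseteq S$, the assignment $z_I\mapsto\zeta_I$ defines an
isomorphism $Z_J\to E_J$. In particular, $Z$ has the presentation given in
Theorem~\ref{th:main}, and $\Ext^*_N(R,R)\cong R\otimes_\bZ Z$.
\end{theorem}
\begin{proof}
Relations (a) and (b) hold by Proposition~\ref{pr:commute}, applied in
$E_{I\cup K}$, and (c) holds by Proposition~\ref{pr:zero}. The resulting
homomorphism takes the spanning family of Lemma~\ref{le:span} to the basis of
Corollary~\ref{co:basis}, so it is bijective. The last statement holds because
the presentation does not depend on $R$.
\end{proof}

From now on we identify $Z_J$ with $E_J$. For $n\ge 3$ the elements
$z_{1,2}z_{1,3}$ and $z_{2,3}z_{1,3}=-z_{1,3}z_{1,2}$ are different members of
the basis, so $z_{1,2}$ and $z_{1,3}$ do not commute up to sign.

\section{PI degree}

In this section $R$ is $\bZ$ or a field. Let $I$ be a component of $J$, let
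$z=z_I$, and let $Z'$ be the subalgebra of $Z_J$ generated by the $z_K$ for the
intervals $K\ne I$. The automorphism $\phi$ of Proposition~\ref{pr:commute}
permutes these generators up to sign.

\begin{lemma}\label{le:skew}
The ring $Z_J$ is the skew polynomial ring $Z'[z;\phi]$. Restriction embeds
$Z'$ in $\prod_{s\in I}Z_{J\setminus\{s\}}$, and maps it onto each factor.
\end{lemma}
\begin{proof}
Since $I$ is a component of $J$, the defining relations of $Z_J$ are
homogeneous in $z$. As $zx=\phi(x)z$, this gives
$Z_J=\bigoplus_{k\ge 0}Z'z^k$. By Proposition~\ref{pr:exact}, right
multiplication by $z$ is injective, and the kernel of restriction is $Z_Jz$,
which meets $Z'$ in zero. Lastly, $Z'$ contains each $Z_{J\setminus\{s\}}$.
\end{proof}

\begin{proposition}\label{pr:upper}
For $J\ne\varnothing$, the ring $Z_J$ is left and right Noetherian, is
semiprime, and embeds in $\Mat_{2^{|J|-1}}(Q)$ for some commutative ring $Q$.
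\end{proposition}
\begin{proof}
If $|J|=1$ then $Z_J=R[z]$. Let $|J|\ge 2$. By Lemma~\ref{le:skew} and
induction, $Z'$ is a subdirect product of finitely many Noetherian semiprime
rings, each embedded in matrices of size $2^{|J|-2}$ over a commutative ring.
So $Z'$ has these three properties too. Then $Z_J=Z'[z;\phi]$ is Noetherian, by
the Hilbert basis theorem for a polynomial ring twisted by an automorphism
\cite[Theorem~1.2.9]{MR}.

Suppose that $f\ne 0$ and $fZ_Jf=0$. Replacing $f$ by $fz$ if necessary, we may
assume that its leading term is $az^{2k}$. Since $\phi^2=1$, the coefficient of
$z^{4k}$ in $fbf$ is $aba$ for each $b\in Z'$. So $aZ'a=0$, a contradiction.
Hence $Z_J$ is semiprime.

Finally, for a central indeterminate $t$, the formulas
\begin{equation}\label{eq:double}
a\mapsto\begin{pmatrix}a&0\\0&\phi(a)\end{pmatrix}\quad(a\in Z'),\qquad
z\mapsto\begin{pmatrix}0&t\\t&0\end{pmatrix}
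\end{equation}
define a homomorphism $Z_J\to\Mat_2(Z'[t])$. It is injective, because the
entries in the first row of the image of $\sum a_kz^k$ add up to $\sum a_kt^k$.
\end{proof}

\begin{proposition}\label{pr:lower}
For $J=\{s_1,\dots,s_r\}$, there is a surjective $R$-algebra homomorphism
$\rho_r\colon Z_J\to\Mat_{2^{r-1}}(R)$ such that $\rho_r(z_J)$ is invertible.
\end{proposition}
\begin{proof}
For $r=1$, send $z_J$ to $1$. For $r\ge 2$, take $I=J$ and
$K=J\setminus\{s_r\}$. Define $\rho_r$ from~\eqref{eq:double} by setting $t=1$
and applying the surjection
$Z'\to Z_K\xrightarrow{\rho_{r-1}}\Mat_{2^{r-2}}(R)$ to each entry. The element
$\phi(z_K)=\pm z_{\{s_2,\dots,s_r\}}$ restricts to zero in $Z_K$, while
$\rho_{r-1}(z_K)$ is invertible. So $\rho_r(Z'z_K)$ consists of all block
matrices $\left(\begin{smallmatrix}*&0\\0&0\end{smallmatrix}\right)$. These and
$\rho_r(z_J)=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$
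generate the full matrix ring.
\end{proof}

As in~\cite{Benson}, the PI degree of a Noetherian semiprime PI ring means the
maximum of the PI degrees of its quotients by minimal primes. We recall two
facts from~\cite[\S\S13.3, 13.6]{MR}. For a commutative ring $Q\ne 0$, the ring
$\Mat_m(Q)$ satisfies the standard identity of degree $2d$ if and only if
$d\ge m$ (Amitsur--Levitzki). The same is true of a prime PI ring of PI degree
$m$ (Posner). The minimal primes of a semiprime ring intersect in zero, so its
PI degree is the least $d$ for which this identity holds.

\begin{theorem}\label{th:PI}
If $R$ is $\bZ$ or a field, then $R\otimes_\bZ Z$ is semiprime, Noetherian,
affine and PI, with PI degree $2^{n-2}$ and Gelfand--Kirillov dimension $n-1$.
\end{theorem}
\begin{proof}
This ring is $Z_S$, which is finitely generated by definition. By
Propositions~\ref{pr:upper} and~\ref{pr:lower} it is semiprime and Noetherian,
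embeds in $\Mat_{2^{n-2}}(Q)$, and maps onto $\Mat_{2^{n-2}}(R)$. So its PI
degree is $2^{n-2}$. The span of the words of length at most $m$ in the
generators contains $E^{\le m}$ and is contained in $E^{\le(n-1)m}$. By
Corollary~\ref{co:basis} the rank of $E^{\le m}$ is $\binom{m+n-1}{n-1}$, so the
Gelfand--Kirillov dimension is $n-1$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Other Coxeter types}

Now let $(W,S)$ be any finite Coxeter system, with $S$ non-empty and totally
ordered, and let $N$ be its nilCoxeter algebra over $R$. An interval still
means a non-empty connected subset of the diagram. For intervals $K\subseteq I$,
let $\varepsilon(I,K)$ be the sign of the bijection of ordered sets $K\to K'$
given by conjugation by $w_I$.

\begin{theorem}
The ring $\Ext^*_N(R,R)$ has the presentation of Definition~\ref{def:Z}, with
the sign in {\rm(a)} replaced by $(-1)^{|I||K|+\ell(w_K)}\varepsilon(I,K)$. It
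is $R$-free with Poincar\'e series $1/(1-t)^{|S|}$. If $R$ is $\bZ$ or a field,
it is semiprime and Noetherian, of PI degree at most $2^{|S|-1}$.
\end{theorem}
\begin{proof}
Up to and including Proposition~\ref{pr:upper}, the arguments use the type of
$W$ in only two places. The first is the end of the proof of
Proposition~\ref{pr:commute}, where the two signs are in general
$(-1)^{\ell(w_K)}$ and $\varepsilon(I,K)$.

The second is the proof of Proposition~\ref{pr:zero}, where we replace pairs of
strands by reflections. To a positive braid $\sigma_{t_1}\cdots\sigma_{t_m}$
attach the set of reflections $t_1\cdots t_{k-1}t_kt_{k-1}\cdots t_1$ with
$1\le k\le m$. This is well defined, since each side of a braid relation gives
all the reflections of the corresponding dihedral group. For $\Delta_L$ it is
the set $T_L$ of all reflections in $W_L$. An equation
$\Delta_I\Delta_K=b\Delta_L$ with $L=I\cup K$ would thus give
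$T_I\cup w_IT_Kw_I=T_L$, and conjugating by $w_I$ would give $T_I\cup T_K=T_L$.
Since $L$ is connected, we can list it as $t_1,\dots,t_m$ with each term after
the first joined to an earlier one. The root $t_m\cdots t_2(\alpha_{t_1})$ then
involves every simple root of $L$, so its reflection lies in neither $T_I$ nor
$T_K$. This is the required contradiction.
\end{proof}

\end{document}
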